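\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\EE}{\mathsf E}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One covariance identifies the Eldan--Naor diffusion with hyperplane rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eldan and Naor (2019) found a slowed-down sticky Brownian motion that attains the Goemans--Williamson approximation ratio for MAXCUT, and analyzed it by solving its stochastic differential equation. We prove their theorem without solving the equation. The output of the diffusion has the largest covariance with a certain Gaussian that a $[-1,1]$-valued random variable can have, so it is the sign of that Gaussian.
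\end{abstract}

\maketitle

\subsubsection*{Bibliographical comment}
The result proved here is the main theorem of Eldan and Naor~\cite[Theorem~3]{EN19}. The speed $\xi$, the Gaussian vector $G$ and the identification of the output with hyperplane rounding are all theirs; our contribution is the argument for this identification. It draws on two known ideas. Extremal problems for martingales are treated through maximal covariance with a Gaussian in De Meyer's proof~\cite{DeM98} of a theorem of Mertens and Zamir~\cite{MZ77}, and in martingale optimal transport~\cite{BBHK20}. The identity $\xi\xi''=-1$ is a standard tool of Gaussian isoperimetry~\cite{BL96}, where it was combined with It\^o's formula in~\cite{CHL97,BM00}.

\section{Introduction}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean scalar product on $\R^d$ and $\Sph^{d-1}$ for the unit sphere. The distribution function of a standard Gaussian random variable is denoted by $\Phi$.

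The semidefinite relaxation of MAXCUT places the vertices of a graph on $\Sph^{d-1}$, and a cut is obtained by turning each of these vectors into a sign. The hyperplane rounding of Goemans and Williamson~\cite{GW95} sends $u$ to $\sign(\langle u,G\rangle)$, where $G$ is a standard Gaussian vector. It separates $u$ from $v$ with probability $\arccos(\langle u,v\rangle)/\pi$, whereas an edge between them contributes $(1-\langle u,v\rangle)/2$ to the relaxation. Any rounding with these separation probabilities therefore attains the approximation ratio
$$
\min_{-1\le r<1}\frac{2\arccos(r)}{\pi(1-r)}=0.878\ldots
$$

\subsection{Rounding by diffusions}
Abbasi-Zadeh, Bansal, Guruganesh, Nikolov, Schwartz and Singh~\cite{ABGNSS18} proposed to reach the signs gradually, by running correlated Brownian motions in $[-1,1]$ that stick to the endpoints. They proved that this gives the ratio $0.861$, and found numerically that slowing the motion near the endpoints brings the ratio very close to that of~\cite{GW95}. They asked whether some choice of speed attains it exactly. Eldan and Naor, who had independently arrived at a wider class of procedures that they named Krivine diffusions, exhibited such a speed in~\cite{EN19}.

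\subsection{The Eldan--Naor diffusion}
Their speed $\xi:[-1,1]\to[0,1]$ is given by $\xi(\pm1)=0$ and
\begin{equation}\label{eq:xi}
\forall\, s\in(-1,1),\qquad \xi(s)\eqdef\sqrt{\frac{2}{\pi}}\,e^{-\frac12 q(s)^2},\qquad\text{where}\qquad q(s)\eqdef\Phi^{-1}\Big(\frac{1-s}{2}\Big).
\end{equation}
This function is continuous on $[-1,1]$, and it is smooth and positive on $(-1,1)$.

Let $\{B(t)\}_{t\ge0}$ be a standard Brownian motion in $\R^d$ with respect to a filtration $\{\FF_t\}_{t\ge0}$. For each $u\in\Sph^{d-1}$, let $\{W_u(t)\}_{t\ge0}$ be a continuous adapted process with values in $[-1,1]$ such that
\begin{equation}\label{eq:sde}
W_u(0)=0\qquad\text{and}\qquad \ud W_u(t)=\xi\big(W_u(t)\big)\langle u,\ud B(t)\rangle.
\end{equation}
Such a process exists because $\xi$ is locally Lipschitz on $(-1,1)$: take the local solution, and freeze it if it reaches $\pm1$. Everything below applies to any solution. Being a bounded martingale, $W_u$ converges almost surely, and the output of the rounding is
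$$
\sigma_u\eqdef\lim_{t\to\infty}W_u(t).
$$

\begin{theorem}[Eldan--Naor]\label{thm:main}
For each $u\in\Sph^{d-1}$ we have $\sigma_u\in\{-1,1\}$ almost surely, and
\begin{equation}\label{eq:arcsin}
\forall\, u,v\in\Sph^{d-1},\qquad \EE[\sigma_u\sigma_v]=\frac{2}{\pi}\arcsin(\langle u,v\rangle).
\end{equation}
\end{theorem}

The two earlier routes to Theorem~\ref{thm:main} that we know both find the whole trajectory of $W_u$. The proof in~\cite{EN19} introduces the martingale of conditional expectations of a hyperplane sign and identifies its limit. It then computes this martingale in closed form, checks that it solves~\eqref{eq:sde}, and invokes pathwise uniqueness (in a form that must allow for $\xi$ not being Lipschitz at $\pm1$). Alternatively, $(1+W_u)/2$ is the $\Phi$-martingale of Jeanblanc and Vrins~\cite{JV18}, who solve its equation by a change of variable that turns it into an Ornstein--Uhlenbeck equation with repelling drift. The limit can then be read from the explicit solution, as recorded by Brigo and Vrins~\cite{BV26}.

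The proof below computes a single covariance. It needs no formula for $W_u$, no conditional distribution and no uniqueness theorem. Its tools are It\^o's isometry and It\^o's formula~\cite[Chapter~3]{KS91}, and the expression~\eqref{eq:xi} enters only through $\xi\xi''=-1$ and the value of $\xi(0)$.

\section{Proof of Theorem~\ref{thm:main}}

Differentiating $2\Phi(q(s))=1-s$ gives $\xi q'=-1$. Hence $\xi'=-qq'\xi=q$, and so $\xi\xi''=-1$ on $(-1,1)$.

Since $\int_0^\infty e^{-t}\ud t=1$, the vector $G\eqdef\int_0^\infty e^{-t/2}\ud B(t)$ is a standard Gaussian in $\R^d$. Fix $u\in\Sph^{d-1}$ and set
$$
g\eqdef\langle u,G\rangle\qquad\text{and}\qquad Y(t)\eqdef e^{-\frac t2}\xi\big(W_u(t)\big)\ge0,\qquad\text{so that}\qquad Y(0)=\sqrt{\frac2\pi}=\EE|g|.
$$
By~\eqref{eq:sde} and It\^o's isometry, $\EE[W_u(T)g]=\EE\int_0^T Y(t)\ud t$ for every $T>0$. As $|W_u|\le 1$, we may let $T\to\infty$ to get
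\begin{equation}\label{eq:cov}
\EE[\sigma_u g]=\EE\int_0^\infty Y(t)\ud t.
\end{equation}

Given $0<\eps<Y(0)$, let $\tau$ be the first time at which $Y=\eps$. This stopping time is bounded because $Y(t)\le e^{-t/2}$. Up to time $\tau$ the process $W_u$ stays in the compact set $\{\xi\ge\eps\}\subset(-1,1)$, so It\^o's formula applies on $[0,\tau]$ and gives
\begin{equation}\label{eq:ito}
\ud Y=\frac{(\xi\xi'')(W_u)-1}{2}\,Y\ud t+\xi'(W_u)Y\langle u,\ud B\rangle=-Y\ud t+\xi'(W_u)Y\langle u,\ud B\rangle.
\end{equation}
The integrand $\xi'(W_u)Y$ is bounded on $[0,\tau]$, so its stochastic integral has mean zero. Therefore
\begin{equation}\label{eq:chain}
\EE[\sigma_u g]\stackrel{\eqref{eq:cov}}{\ge}\EE\int_0^\tau Y(t)\ud t\stackrel{\eqref{eq:ito}}{=}\EE\big[Y(0)-Y(\tau)\big]=\EE|g|-\eps.
\end{equation}
Since $\eps$ is arbitrary, the nonnegative random variable $|g|-\sigma_ug$ has mean zero. As $g\ne0$ almost surely, it follows that $\sigma_u=\sign(\langle u,G\rangle)\in\{-1,1\}$ almost surely.

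We finish with the planar computation of~\cite{GW95}. Identity~\eqref{eq:arcsin} is now clear if $v=\pm u$. Otherwise, put $\theta=\arccos(\langle u,v\rangle)$. The projection of $G$ onto the plane spanned by $u$ and $v$ has a uniformly distributed direction, and $\langle u,G\rangle$ and $\langle v,G\rangle$ have opposite signs exactly when this direction lies in one of two opposite arcs of length $\theta$. Thus $\EE[\sigma_u\sigma_v]=1-\frac{2\theta}{\pi}=\frac2\pi\arcsin(\langle u,v\rangle)$. \qed

\begin{remark}
The argument also applies to speeds for which no explicit solution is available. Replace $\xi$ in~\eqref{eq:sde} by a continuous $\varphi:[-1,1]\to[0,\infty)$ that vanishes exactly at $\pm1$ and is $C^2$ with $\varphi\varphi''\ge-1$ on $(-1,1)$, and call the output $\sigma_u^\varphi$. The drift in~\eqref{eq:ito} is then at least $-Y$, so~\eqref{eq:chain} becomes $\EE[\sigma^\varphi_ug]\ge\varphi(0)-\eps$. This bounds the distance from hyperplane rounding:
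$$
\EE\Big[|g|\cdot\big|\sigma_u^\varphi-\sign(g)\big|\Big]=\EE\big[|g|-\sigma_u^\varphi g\big]\le\sqrt{\frac2\pi}-\varphi(0).
$$
\end{remark}

\begin{thebibliography}{ABGNSS18}

\bibitem[ABGNSS18]{ABGNSS18}
S.~Abbasi-Zadeh, N.~Bansal, G.~Guruganesh, A.~Nikolov, R.~Schwartz, and M.~Singh.
\newblock Sticky Brownian rounding and its applications to constraint satisfaction problems, 2018.
\newblock arXiv:1812.07769.

\bibitem[BBHK20]{BBHK20}
J.~Backhoff-Veraguas, M.~Beiglb\"ock, M.~Huesmann, and S.~K\"allblad.
\newblock Martingale Benamou--Brenier: a probabilistic perspective.
\newblock \emph{Ann. Probab.}, 48(5):2258--2289, 2020.

\bibitem[BL96]{BL96}
D.~Bakry and M.~Ledoux.
\newblock L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator.
\newblock \emph{Invent. Math.}, 123:259--281, 1996.

\bibitem[BM00]{BM00}
F.~Barthe and B.~Maurey.
\newblock Some remarks on isoperimetry of Gaussian type.
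\newblock \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 36(4):419--434, 2000.

\bibitem[BV26]{BV26}
D.~Brigo and F.~Vrins.
\newblock Bernoulli--Doob representation, asymptotic limits and boundary behavior of bounded homogeneous diffusion martingales, 2026.
\newblock arXiv:2607.12365.

\bibitem[CHL97]{CHL97}
M.~Capitaine, E.~P. Hsu, and M.~Ledoux.
\newblock Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces.
\newblock \emph{Electron. Comm. Probab.}, 2:71--81, 1997.

\bibitem[DeM98]{DeM98}
B.~De~Meyer.
\newblock The maximal variation of a bounded martingale and the central limit theorem.
\newblock \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 34(1):49--59, 1998.

\bibitem[EN19]{EN19}
R.~Eldan and A.~Naor.
\newblock Krivine diffusions attain the Goemans--Williamson approximation ratio, 2019.
\newblock arXiv:1906.10615.

\bibitem[GW95]{GW95}
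M.~X. Goemans and D.~P. Williamson.
\newblock Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming.
\newblock \emph{J. Assoc. Comput. Mach.}, 42(6):1115--1145, 1995.

\bibitem[JV18]{JV18}
M.~Jeanblanc and F.~Vrins.
\newblock Conic martingales from stochastic integrals.
\newblock \emph{Math. Finance}, 28(2):516--535, 2018.
\newblock arXiv:1603.07488.

\bibitem[KS91]{KS91}
I.~Karatzas and S.~E. Shreve.
\newblock \emph{Brownian motion and stochastic calculus}.
\newblock Springer-Verlag, New York, second edition, 1991.

\bibitem[MZ77]{MZ77}
J.-F. Mertens and S.~Zamir.
\newblock The maximal variation of a bounded martingale.
\newblock \emph{Israel J. Math.}, 27(3--4):252--276, 1977.

\end{thebibliography}

\end{document}
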